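\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newcommand{\sA}{\mathcal{A}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cstar}{\textrm{C}$^*$}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{A short proof of the classification of limits of $2n$-cycle algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper gives a short proof of the theorem of Donsig and
Power~\cite[Theorem~4.4]{DonPow99} which classifies the limits of towers
\[ A_1 \subseteq A_2 \subseteq A_3 \subseteq \cdots \]
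of direct sums of $2n$-cycle algebras, $n \ge 3$, with rigid inclusions.
According to that theorem, the tower is determined, up to a commuting
diagram of rigid embeddings, by its union $\sA_0$, by its closed union
$\sA$, and by the invariant $(K_0\sA, H_1\sA, \Sigma\sA)$ taken with the
appropriate isomorphisms.

A $2n$-cycle algebra consists of block matrices supported on the vertices
and the alternately directed edges of a $2n$-gon. A rigid embedding is
a direct sum of maps which move the blocks by symmetries of this directed
polygon. The difficulty in the theorem is that an isomorphism between limit
algebras has no evident reason to respect the blocks.

Homology groups for limit algebras go back to Davidson and
Power~\cite{DavPow91}. They were applied to cycle algebras, chiefly $4$-cycle
algebras, in~\cite{Power92,Pow96,DonPow97,Pow98}. For $n \ge 3$, Donsig and
Power~\cite{DonPow99} analyse the partial isometries of a cycle algebra and
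then show, by a calculation with tensor products of block matrices, that
both factors of a rigid composition are rigid. For closed limits they
rework these two steps for approximate homomorphisms. Power~\cite{Pow00}
and Haworth and Power~\cite{HawPow00} later developed a general framework
in which the existence of the commuting diagram is a hypothesis, called
functoriality. For rigid embeddings, \cite{HawPow00} quotes it from
Donsig and Power, and we know of no other proof.

Our proof needs no factorisation lemma, exact or approximate. It rests on
a linear criterion for a single map: \emph{a star-extendible homomorphism
is rigid if and only if it commutes with the expectations onto the block
diagonals}. A limit algebra has only one expectation onto its diagonal, so
every isomorphism commutes with it. The criterion holds when the blocks of
the target come from an arbitrary \cstar-algebra, so it applies unchanged
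in a sequence algebra. Thus algebraic and closed limits are handled
together, and the only perturbation argument left is the lifting of matrix
units, as in Glimm~\cite{Gli60}.

Behind the criterion is Banica's theorem that polygons other than the
square have no quantum symmetry~\cite[Section~4]{Ban05}. We prove what we
need of this in a few lines, using Schmidt's argument for graphs of girth
at least five~\cite[Theorem~3.4]{Sch20}. The passage from invariants to
algebras follows Elliott's scheme~\cite{Ell76} as adapted
in~\cite{DonPow97,Pow98,DonPow99}. We write it with matrices over a group
ring, in the spirit of~\cite{Pow00}, and claim no novelty for that step.

\textbf{Organisation}.
Section~2 proves the criterion, and Section~3 applies it to isomorphisms of
limit algebras. Section~4 completes the proof of the theorem, both as stated
in~\cite{DonPow99} and under a weaker, purely $K$-theoretic, form of its
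hypothesis of rigid type. We close with two observations, not needed for
the theorem, on the unital joint scale under that weaker hypothesis.

\section{Cycle algebras and their diagonals}

Fix $n \ge 3$ and let $X = \bZ/2n\bZ = \{1,\ldots,2n\}$. Write $x \prec y$,
and call $(x,y)$ an \textsl{edge}, if $x$ is odd and $y = x \pm 1$. Write
$x \preceq y$ if $x \prec y$ or $x=y$. The automorphism group $G$ of this
digraph consists of the $2n$ maps $x \mapsto \pm x + 2j$, and $\sgn g$
denotes the sign occurring in $g$. The map $g \mapsto (g1,g2)$ is a
bijection from $G$ onto the set of edges.

Given a unital \cstar-algebra $N$ and orthogonal projections $Q_x \in N$,
$x \in X$, with sum $1$, put
\begin{equation}\label{eq:B}
 B = \sum_{x \preceq y} Q_x N Q_y, \qquad
 \Delta_B(c) = \sum_x Q_x c\, Q_x \quad (c \in N).
\end{equation}
Then $\Delta_B$ is a conditional expectation onto the \textsl{diagonal}
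$B \cap B^*$, which is the commutant of the $Q_x$. When $N$ is a full matrix
algebra and no $Q_x$ is zero, $B$ is a \textsl{$2n$-cycle algebra} and
$N = C^*(B)$. When every $Q_x$ has rank one, it is denoted $A(D_{2n})$.

Throughout this section $B$ is as in~\eqref{eq:B}, and $A$ is a finite
direct sum of $2n$-cycle algebras. Thus $A$ also has the form~\eqref{eq:B},
and we call its projections $P_x$. In each summand of $C^*(A)$ we fix matrix
units $e_{ij}$ such that each $e_{ii}$ lies under some $P_x$, numbered so
that $e_{xx} \le P_x$ for $1 \le x \le 2n$. A homomorphism $A \to B$ is
\textsl{star-extendible} if it extends to a $*$-homomorphism
$C^*(A) \to N$, and we identify it with this extension. It need not be
unital.

\subsection{Rigid Embeddings}

A star-extendible homomorphism $\phi : A \to B$ is \textsl{rigid} if there
are $*$-homomorphisms $\phi_g : C^*(A) \to N$ with mutually orthogonal
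ranges such that
\begin{equation}\label{eq:rigid}
 \phi = \sum_{g \in G} \phi_g, \qquad
 \phi_g(P_x) \le Q_{gx} \quad (x \in X,\ g \in G).
\end{equation}
Every such sum maps $A$ into $B$, and compositions of rigid maps are rigid.

For embeddings of cycle algebras this is the notion used
in~\cite{DonPow99}. There one asks that, on copies of $A(D_{2n})$, the map
be a direct sum of multiplicity one maps, each following an element of $G$.
To pass between the two forms, split each $\phi_g$ into multiplicity one
maps or, conversely, collect the summands belonging to each $g$. A
decomposition on $A(D_{2n})$ extends to $A$ as in the last paragraph of the
next proof.

\begin{lma}\label{lma:key}
A star-extendible homomorphism $\phi : A \to B$ is rigid if and only if
$\Delta_B \circ \phi = \phi \circ \Delta_A$ on $C^*(A)$.
\end{lma}

\begin{proof}
The condition is necessary because $\phi_g$ maps $P_x C^*(A) P_y$ into
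$Q_{gx} N Q_{gy}$.

For the converse we may treat the summands of $A$ separately, so suppose
that there is only one. Put
\[ f_{ij} = \phi(e_{ij}), \qquad
   u_{x,a} = f_{1x} Q_a f_{x1} \quad (x,a \in X). \]
Since $f_{xx} \in B \cap B^*$ commutes with each $Q_a$, for fixed $x$ the
$u_{x,a}$ are orthogonal projections with sum $f_{11}$. Also
\[ u_{x,a} u_{y,b} = f_{1x} (Q_a f_{xy} Q_b) f_{y1}. \]
We have $\Delta_B(f_{xy}) = 0$ for $x \ne y$, and $f_{xy} \in B$ for
$x \prec y$. Hence
\begin{itemize}
\item[(a)] if $x \ne y$, then $u_{x,a} \perp u_{y,a}$;
\item[(b)] if $x \prec y$, then $u_{x,a} \perp u_{y,b}$ unless $a \prec b$.
\end{itemize}

For $a \ne a'$ we have
\[ 0 = u_{1,a} u_{1,a'} = \sum_b u_{1,a} u_{2,b} u_{1,a'}. \]
By (b), a nonzero term requires $b$ to be a common neighbour of $a$ and
$a'$. As $n \ge 3$, there is at most one such $b$, and so every term is zero.
Thus $u_{2,b} = \sum_a u_{1,a} u_{2,b} u_{1,a}$, which commutes with each
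$u_{1,a}$. By (b) again, the products
\[ q_g = u_{1,g1}\, u_{2,g2} \qquad (g \in G) \]
are orthogonal projections with sum $f_{11}$.

We claim that $q_g \le u_{x,gx}$ for all $x$. This holds for $x = 1,2$.
Suppose that it holds for $x-1$ and $x$. By (b), $q_g \perp u_{x+1,b}$
unless $b$ is one of the two neighbours $g(x \pm 1)$ of $gx$. By (a),
$q_g \perp u_{x+1,g(x-1)}$. So $q_g \le u_{x+1,g(x+1)}$, and the claim
follows.

Now $\phi_g(e_{ij}) = f_{i1} q_g f_{1j}$ defines $*$-homomorphisms with
orthogonal ranges and with sum $\phi$. If $e_{ii} \le P_x$, then
$f_{ix} \in B \cap B^*$, and so
\[ \phi_g(e_{ii}) \le f_{i1} u_{x,gx} f_{1i} = f_{ix} Q_{gx} f_{xi}
   = f_{ii} Q_{gx} \le Q_{gx}. \qedhere \]
\end{proof}

\subsection{Signatures}

The \textsl{signature} of a rigid map $\phi$ between two $2n$-cycle algebras
is the element $[\phi] = \sum r_g g$ of the group ring $\bZ G$, where $r_g$
is the multiplicity of $\phi_g$. Since $g$ is determined by the edge
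$(g1,g2)$,
\begin{equation}\label{eq:rank}
 r_g = \rank \phi_g(e_{12}), \qquad
 \phi_g(e_{12}) = Q_{g1} \phi(e_{12}) Q_{g2}.
\end{equation}
For direct sums, $[\phi]$ is the matrix of signatures of the partial maps,
with one column for each summand of the domain. Its entries lie in
$\bZ_+G$, and $[\psi \circ \phi] = [\psi][\phi]$.

\begin{lma}\label{lma:sig}
Let $\phi,\psi : A \to B$ be rigid maps between direct sums of $2n$-cycle
algebras.
\begin{itemize}
\item[(i)] If $\|\phi - \psi\| < 1$, then $[\phi] = [\psi]$.
\item[(ii)] $[\phi] = [\psi]$ if and only if $\phi$ and $\psi$ are conjugate
by a unitary in $B \cap B^*$.
\end{itemize}
\end{lma}

\begin{proof}
Partial isometries at distance less than $1$ have equal rank,
so~\eqref{eq:rank} gives (i). It also shows that conjugate maps have the
same signature. If $[\phi] = [\psi]$, then $\phi_g$ and $\psi_g$ have the
same multiplicities, so they are intertwined by a partial isometry
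$w_g \in C^*(B)$ from $\phi_g(1)$ to $\psi_g(1)$. By~\eqref{eq:rigid},
$w_g = \sum_x \psi_g(P_x) w_g \phi_g(P_x)$ lies in $B \cap B^*$. Extend
$\sum_g w_g$ to a unitary of this finite-dimensional \cstar-algebra.
\end{proof}

A \textsl{tower} will mean a sequence $A_1 \subseteq A_2 \subseteq \cdots$
of finite direct sums of $2n$-cycle algebras with rigid inclusions. A
\textsl{rigid diagram} for towers $(A_k)$ and $(A'_l)$ is a chain of rigid
embeddings
\begin{equation}\label{eq:chain}
 A_{k_1} \xrightarrow{\ \phi_1\ } A'_{l_1} \xrightarrow{\ \psi_1\ }
 A_{k_2} \xrightarrow{\ \phi_2\ } A'_{l_2} \xrightarrow{\ \psi_2\ } \cdots
\end{equation}
with $1 = k_1 < k_2 < \cdots$ and $l_1 < l_2 < \cdots$. It \textsl{commutes}
if the composition of any two consecutive maps is the given inclusion.

\begin{lma}\label{lma:chain}
If each composition of two consecutive maps in~\eqref{eq:chain} has the
signature of the given inclusion, then the towers have a commuting rigid
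diagram.
\end{lma}

\begin{proof}
Using Lemma~\ref{lma:sig}(ii), conjugate $\psi_1, \phi_2, \psi_2, \ldots$ in
turn so that the composition of each with its predecessor is the inclusion.
No signature changes in the process.
\end{proof}

\section{Isomorphisms of Limit Algebras}

For a tower $(A_k)$, let $\sA_0 = \bigcup A_k$ and let $\sA$ be its closure
in $C^*(\sA) = \varinjlim C^*(A_k)$. Primes refer to a second tower. A
\textsl{star-extendible isomorphism} between such algebras is one which
extends to a $*$-isomorphism of the generated \cstar-algebras. (For $\sA_0$
one may equally use the generated $*$-algebra $\bigcup C^*(A_k)$, on which
$*$-isomorphisms are isometric.)

\begin{lma}\label{lma:exp}
There is exactly one conditional expectation $\Delta$ of $C^*(\sA)$ onto
$\sD = \sA \cap \sA^*$, and it extends every $\Delta_{A_k}$.
\end{lma}

\begin{proof}
Let $P^k_x$ be the projections of $A_k$, and define contractions on
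$C^*(\sA)$ by $\Delta_k(c) = \sum_x P^k_x c P^k_x$. By the easy half of
Lemma~\ref{lma:key}, $\Delta_l$ agrees with $\Delta_{A_k}$ on $C^*(A_k)$ for
$l \ge k$. So the $\Delta_k$ converge pointwise to a conditional expectation
$\Delta$ onto the closure of $\bigcup (A_k \cap A_k^*)$, a subalgebra of
$\sD$. If $d \in \sA$ and $x \not\preceq y$, then
$\|P^k_x d P^k_y\| \le \dist(d,A_k) \to 0$. For $d \in \sD$ this applies to
both $d$ and $d^*$, so $P^k_x d P^k_y \to 0$ whenever $x \ne y$. Hence
$\Delta(d) = \lim 1_{A_k} d\, 1_{A_k} = d$, and the range of $\Delta$ is
$\sD$.

Any conditional expectation $E$ onto $\sD$ is a $\sD$-bimodule map. It
therefore commutes with each $\Delta_k$, and so
$E = \Delta E = E \Delta = \Delta$.
\end{proof}

For a sequence of finite-dimensional \cstar-algebras $M_l$, the
\textsl{sequence algebra} $\prod M_l / \bigoplus M_l$ is the algebra of
bounded sequences modulo null sequences. We recall two standard facts about
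it.
\begin{itemize}
\item[(L1)] A finite orthogonal family of projections lifts to an orthogonal
family of projections.
\item[(L2)] If the initial and final projections of a partial isometry have
been lifted to projections $(p_l)$ and $(q_l)$, then it has a lift $(v_l)$
with $v_l^*v_l = p_l$ and $v_lv_l^* = q_l$ for all large $l$.
\end{itemize}
For (L1), compress a selfadjoint lift of each projection to the complement
of those already lifted, and take the spectral projection for
$(\frac12,\infty)$. For (L2), take any lift $(w_l)$ and use the polar
decomposition of $q_l w_l p_l$.

\begin{lma}\label{lma:approx}
Let $\Phi : \sA \to \sA'$ be a star-extendible isomorphism and fix $k$. Then
there are rigid embeddings $\phi^l : A_k \to A'_l$, defined for all large
$l$, which converge in norm to the restriction of $\Phi$.
\end{lma}

\begin{proof}
Let $N$ be the sequence algebra of the $C^*(A'_l)$. The projections $Q^l_a$
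of the algebras $A'_l$ give projections $Q_a \in N$, and hence an algebra
$B$ as in~\eqref{eq:B}. For $c \in C^*(A_k)$, choose $c_l \in C^*(A'_l)$
with $c_l \to \Phi(c)$ and let $\pi(c) \in N$ be the class of $(c_l)$. This
does not depend on the choice, and $\pi$ is a $*$-homomorphism. If
$c \in A_k$ we can take $c_l \in A'_l$, so $\pi(A_k) \subseteq B$. By
Lemma~\ref{lma:exp}, $\Delta' \Phi = \Phi \Delta$, and so for every
$c \in C^*(A_k)$
\[ \Delta_{A'_l}(c_l) = \Delta'(c_l) \longrightarrow
   \Delta'(\Phi(c)) = \Phi(\Delta_{A_k}(c)). \]
That is, $\Delta_B \circ \pi = \pi \circ \Delta_{A_k}$. By
Lemma~\ref{lma:key}, $\pi$ is rigid, say $\pi = \sum \pi_g$.

The projections $\pi_g(e_{ii})$, taken over all $g$, all $i$ and all
summands of $A_k$, are orthogonal, and each lies under some $Q_a$. Lift them
by applying (L1) in each corner $Q_a N Q_a$, which is the sequence algebra
of the $Q^l_a C^*(A'_l) Q^l_a$. Then lift $\pi_g(e_{i1})$ to $(v^l_{g,i})$
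by (L2), and put $\phi^l_g(e_{ij}) = v^l_{g,i} (v^l_{g,j})^*$. For large $l$
these are $*$-homomorphisms with orthogonal ranges and
$\phi^l_g(P^k_x) \le Q^l_{gx}$, so their sum $\phi^l$ is rigid. Since
$(\phi^l)$ lifts $\pi$, we have $\phi^l(c) \to \Phi(c)$ for each $c$. As
$C^*(A_k)$ is finite-dimensional, the convergence is in norm, and $\phi^l$
is eventually injective.
\end{proof}

\begin{thm}\label{thm:diagram}
If $\sA$ and $\sA'$ are star-extendibly isomorphic, then their towers have a
commuting rigid diagram.
\end{thm}

\begin{proof}
Let $\Phi$ be an isomorphism. Apply Lemma~\ref{lma:approx} alternately to
$\Phi$ and $\Phi^{-1}$ to get a chain~\eqref{eq:chain} in which each map is
at distance less than $\frac12$ from the restriction of $\Phi$ or of
$\Phi^{-1}$. The composition of two consecutive maps is then at distance
less than $1$ from the inclusion. Now use Lemmas~\ref{lma:sig}(i)
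and~\ref{lma:chain}.
\end{proof}

\section{The Classification Theorem}

For a $2n$-cycle algebra $A$, the group $K_0A$ is $\bZ^X$, with basis
$\delta_x = [e_{xx}]$, and $H_1A = \bZ$. For a direct sum, take one copy of
each group per summand. Given $r = \sum r_g g$, put
\[ K_0r\,(\delta_x) = \sum_g r_g \delta_{gx}, \qquad
   H_1r = \sum_g (\sgn g)\, r_g, \]
and extend this notation entrywise to matrices. A rigid map $\phi$ induces
$K_0\phi = K_0[\phi]$ and $H_1\phi = H_1[\phi]$. The direct limits along a
tower are $K_0\sA$ and $H_1\sA$; by Theorem~\ref{thm:diagram}, the latter
depends up to isomorphism only on $\sA$. The scale of $K_0\sA$ consists of
the classes of projections in the $A_k$. The \textsl{joint scale}
$\Sigma\sA \subseteq K_0\sA \oplus H_1\sA$ consists of the images of the
pairs
\[ \bigl( K_0\eta\,(\delta_1+\delta_2),\ H_1\eta\,(1) \bigr), \]
where $\eta$ is a rigid embedding of $A(D_{2n})$ in some $A_k$. If $\sA$ is
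unital, the embeddings with $\eta(1) = 1_{\sA}$ give the \textsl{unital
joint scale}.

Let $\sigma = \sum_g (\sgn g)\, g$. Then $H_1\sigma = 2n$. Also
$K_0\sigma = 0$, because the stabiliser of each vertex consists of the
identity and one reflection. The next lemma is the calculation
underlying~\cite[Proposition~3.4]{Pow96} and~\cite[Lemma~4.2]{DonPow99}.

\begin{lma}\label{lma:linear}
Let $r,s \in \bQ G$. If $K_0r$ and $K_0s$ agree at $\delta_1+\delta_2$, then
$K_0r = K_0s$. If also $H_1r = H_1s$, then $r = s$.
\end{lma}

\begin{proof}
We may take $s = 0$, so that $\sum r_g(\delta_{g1} + \delta_{g2}) = 0$. If
$(g1,g2)$ and $(h1,h2)$ are the two edges at a vertex, then $r_g = -r_h$ and
$\sgn g = -\sgn h$. Going round the cycle, we see that $r$ is a multiple of
$\sigma$. Both assertions follow.
\end{proof}

\begin{defn}
A scaled ordered group isomorphism $\gamma_0 : K_0\sA \to K_0\sA'$ is
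\textit{of rigid type} if it is induced by a commuting rigid diagram. It is
\textit{locally of rigid type} if, on each $K_0A_k$, it is induced by a map
$K_0r : K_0A_k \to K_0A'_l$, for some $l$ and some matrix $r$ over $\bZ G$,
and the same holds for $\gamma_0^{-1}$.
\end{defn}

The first notion is that of~\cite[Definition~4.3]{DonPow99}. Taken
literally, it already supplies an isomorphism of the algebras. The second is
weaker and involves only the $K_0$ systems; compare the matrices displayed
after that definition, and the usage in~\cite{Pow98}. We prove the theorem
for both. Without condition~(5), the following
is~\cite[Theorem~4.4]{DonPow99}.

\begin{thm}\label{thm:main}
For two towers of direct sums of $2n$-cycle algebras, $n \ge 3$, with rigid
inclusions, the following are equivalent.
\begin{enumerate}
\item The towers have a commuting rigid diagram.
\item $\sA_0$ and $\sA_0'$ are star-extendibly isomorphic.
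\item $\sA$ and $\sA'$ are star-extendibly isomorphic.
\item Some group isomorphism
\[ \gamma = \gamma_0 \oplus \gamma_1 :
   K_0\sA \oplus H_1\sA \to K_0\sA' \oplus H_1\sA', \]
with $\gamma_0$ a scaled ordered group isomorphism of rigid type, maps
$\Sigma\sA$ onto $\Sigma\sA'$.
\item The same holds with $\gamma_0$ only locally of rigid type.
\end{enumerate}
For unital algebras, the unital joint scales may replace the joint scales in
\textup{(4)}.
\end{thm}

\begin{proof}
The implications $(1) \Rightarrow (2) \Rightarrow (3)$ are immediate, and
$(3) \Rightarrow (1)$ is Theorem~\ref{thm:diagram}. Since rigid embeddings
are closed under composition, (1) implies (4) for either kind of joint
scale. Either form of (4) implies (1) by the meaning of rigid type. Clearly
(4) implies (5).

Assume (5) and fix $k$. We show that, on $K_0A_k \oplus H_1A_k$, the map
$\gamma$ is induced by a rigid embedding $A_k \to A'_l$. For large $l$ it is
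induced by a map
\[ K_0r \oplus t : K_0A_k \oplus H_1A_k \to K_0A'_l \oplus H_1A'_l, \]
where $r$ is a matrix over $\bZ G$ and $t$ is an integer matrix. We are free
to increase $l$, composing all maps with those of the tower.

The element $(\delta_1+\delta_2,1)$ of the $j$th summand of $A_k$ gives an
element of $\Sigma\sA$. So, for large $l$, its image under $K_0r \oplus t$
comes from a rigid embedding $\eta_j : A(D_{2n}) \to A'_l$. Let $s$ be the
matrix over $\bZ_+G$ whose $j$th column is $[\eta_j]$. Then $H_1s = t$, and
Lemma~\ref{lma:linear}, applied to each entry, gives $K_0s = K_0r$.

Since $\gamma_0$ preserves the scale, $K_0s\,[1_{A_k}] \le [1_{A'_l}]$ for
large $l$. Write $s_{ij} = \sum_g s_{ij,g}\, g$, and let $P_{j,x}$ and
$Q_{i,a}$ be the projections of the $j$th summand of $A_k$ and the $i$th
summand of $A'_l$. The inequality says that
\[ \sum_{j,g} s_{ij,g} \rank P_{j,g^{-1}a} \le \rank Q_{i,a}
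   \qquad \text{for all $i$ and $a$}. \]
So the $i$th summand has room for mutually orthogonal multiplicity one
copies of the summands of $A_k$, of which $s_{ij,g}$ place $P_{j,x}$ under
$Q_{i,gx}$ for all $x$. Their sum is a rigid map with signature $s$. It
induces $\gamma$, and it is injective because no column of $s$ is zero.

Apply this alternately to $\gamma$ and $\gamma^{-1}$ to build a
chain~\eqref{eq:chain}. The composition of each new map with its predecessor
induces the same map into the limit of $K_0 \oplus H_1$ as the inclusion
does. The groups are finitely generated, so after enlarging the target of
the new map the two agree on $K_0 \oplus H_1$ at that stage. By
Lemma~\ref{lma:linear} they have the same signature, and
Lemma~\ref{lma:chain} gives (1).
\end{proof}

One may ask whether the unital joint scale also suffices in the added
condition~(5). It does for a class containing the stationary systems used as
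illustrations in~\cite{DonPow99}, but not in general.

\begin{prop}
Suppose that each tower has the form $(A(D_{2n}) \otimes M_{p_k})$, with
unital inclusions, where the $p_k$ either are all odd or include multiples
of every power of $2$. Then the unital joint scales may replace the joint
scales in \textup{(5)}.
\end{prop}

\begin{proof}
The joint scale was used only to find a nonzero $s \in \bZ_+G$ with
$K_0s = K_0r$ and $H_1s = t$. In $\bQ G$ these equations have the solution
$s = r + \lambda\sigma$, where $\lambda = (t - H_1r)/2n$. Let $y$ be
$p_k \cdot 1$ or $(p_k-1)\cdot 1 + \tau$, with $\tau$ a reflection. Both are
signatures of unital embeddings $A(D_{2n}) \to A_k$. By the hypothesis and
Lemma~\ref{lma:linear}, for large $l$ the element
$sy = ry + \lambda (H_1y)\sigma$ is the signature of an embedding. Hence $s$
is nonzero with nonnegative coefficients, and $p_k\lambda$ and
$(p_k-2)\lambda$ are integers. If $p_k$ is odd, then $\lambda \in \bZ$ and
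we are done.

Otherwise, construct $s$ at a stage $k' > k$ with $p_{k'}/p_k$ even, and let
$z$ be the signature of $A_k \subseteq A_{k'}$. Then $H_1z$ is even and
$2\lambda \in \bZ$, so $sz = rz + \lambda(H_1z)\sigma$ lies in $\bZ_+G$ and
serves for $A_k$.
\end{proof}

\begin{example}
Let $n = 3$. Write $\sA_{a,b}$ for the limit of the unital tower
$(A(D_6) \otimes M_{p^k})$, $p = 3(a+b)$, in whose inclusions each rotation
has multiplicity $a$ and each reflection has multiplicity $b$. The $K_0$
system depends only on $p$, and every element of the unital joint scale has
first component $\frac13[1]$. The $H_1$ maps are multiplication by $3(a-b)$,
so $H_1\sA_{a,a} = 0$. For $\sA_{3,1}$ and $\sA_{6,4}$ we have
$H_1 = \bZ[\frac16]$, and the unital embeddings at stage $k \ge 1$ have
second components $j/6^k$, with $j$ even and $|j| \le p^k$. These exhaust
$\bZ[\frac16]$. Therefore
\[ \sA_{3,1} \oplus \sA_{5,5} \qquad \text{and} \qquad
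   \sA_{2,2} \oplus \sA_{6,4} \]
have the same $K_0$ system, the same $H_1$, and the same unital joint scale
$\{\frac13[1]\} \times \bZ[\frac16]$. Each generates the direct sum of the
UHF algebras of types $6^\infty$ and $30^\infty$, so a star-extendible
isomorphism would carry $\sA_{3,1}$ onto $\sA_{2,2}$. This is impossible,
since their $H_1$ groups differ. Here the identity map of $K_0$ is locally
of rigid type but not of rigid type.
\end{example}

\end{document}
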